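\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\tO}{\widetilde O}
\newcommand{\F}{\mathbb F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}

\title{Fully Dynamic Shortest Path Reporting via Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alokhina and van den Brand showed that exact shortest paths in a fully dynamic
directed graph with integer weights in $[1,W]$ can be reported against an
adaptive adversary in $\tO(Wn^{1.823})$ update and $\tO(Wn^{1.747})$ query time.
We give a short, self-contained proof. One binary search per vertex, run on the
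standard lazily updated matrix of walk counts, finds all exact distances from
the query source. The path is read off from these distances, so it reveals
nothing about the random bits.

The proof lowers the update time to $\tO(Wn^{1.804})$. It also gives exact
single-source distances in $\tO(Wn^{1.765})$ update and query time, and it
extends to $(1+\epsilon)$-approximate paths under real weights.
\end{abstract}

\section{Introduction}

We want to answer shortest path queries in an $n$-vertex graph whose edges are
inserted and deleted, spending less per operation than the $O(n^2)$ time of
Dijkstra's algorithm. The known methods count walks with fast matrix
multiplication \cite{San05,BN19}. A count shows that a short path exists without
naming one. Bergamaschi et al.\ \cite{BHG21} recovered the path, but their answer
can expose the random choices of the data structure, so the updates had to be
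fixed in advance.

Alokhina and van den Brand \cite{AB24} removed this restriction. They cut the
path into segments at random vertices and run two dynamic distance oracles. An
approximate oracle selects plausible vertices for each segment, and an exact one
searches among them. A no-shortcut argument, applied to each weight category of
segments, bounds the number of plausible vertices. The random vertices are
redrawn after every update.

We prove their theorem with one data structure and one random set, drawn once.
The approximate oracle, the plausible sets, the weight categories and the
no-shortcut argument are not needed. The whole proof is
Section~\ref{sec:exact}, including the dynamic algebra that \cite{AB24} imports.

\subsection{Our Results and Comparison to Previous Work}

\paragraph{Exact Paths}
The main theorem is \cite[Theorem 1.1]{AB24} together with its trade-off
\cite[Corollary 4.4]{AB24}, in a slightly stronger form.

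\begin{theorem}[Directed, Small Weights, Exact]\label{thm:exact}
Let $0\le a,\mu\le1$. A directed graph with integer weights in $[1,W]$ can be
maintained under edge updates so that a query $(s,t)$ returns a shortest
$st$-path and the distances from $s$ to all vertices. The worst-case times are
\begin{align*}
\text{preprocessing:}\quad&\tO(Wn^{\omega+a}),\\
\text{update:}\quad&\tO\big(W(n^{2-a}+n^{1+a+\mu}+n^{\omega(1,1,\mu)-\mu+a})\big),\\
\text{query:}\quad&\tO\big(W(n^{2-a}+n^{1+a+\mu})\big).
\end{align*}
In particular, we can achieve $\tO(Wn^{2.626})$, $\tO(Wn^{1.804})$ and
$\tO(Wn^{1.747})$, respectively. The answers are correct w.h.p.\ against an
adaptive adversary.
\end{theorem}

Every term above also occurs in \cite[Corollary 4.4]{AB24}, except for $n^{2-a}$
in the update time, where that corollary has $n^{\omega(1,1-a,\nu+a)}\ge n^{2-a}$.
So the comparison holds for all parameters and all bounds on matrix
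multiplication.

Later work reduced the time for a single exact distance in an unweighted graph to
$O(n^{1.673})$ \cite{KS23} and then $O(n^{1.58})$ \cite{BKP26}. Those theorems do
not report a path. For exact single-source distances, the best bound we know of
is $O(n^{1.933})$ by van den Brand and Karczmarz \cite{BK23}, which
Theorem~\ref{thm:exact} improves to $O(n^{1.765})$. They also obtain shortest path
trees and a deterministic algorithm, and we obtain neither.

\paragraph{Approximate Paths and the Blackbox Reduction}
For completeness we also prove \cite[Theorems 1.2 and 1.5]{AB24}. Neither is used
for Theorem~\ref{thm:exact}.

\begin{theorem}[Weighted, Approximate]\label{thm:apx}
Under edge updates with real weights in $[1,W]$, we can report
$(1+\epsilon)$-approximate shortest paths, correctly w.h.p.\ against an adaptive
adversary. Up to a factor $\tO(\epsilon^{-2}\log W)$, the preprocessing,
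worst-case update and query times are $n^{2.633}$, $n^{1.816}$, $n^{1.741}$ on
directed graphs and $n^{2.564}$, $n^{1.72}$, $n^{1.72}$ on undirected graphs.
\end{theorem}

\begin{theorem}[Paths from Distance Oracles]\label{thm:blackbox}
Let $G$ be directed with integer weights in $[1,W]$, and let $1\le h\le n$.
Suppose that $\alpha$-approximate $Wh$-bounded distances for any $S\times T$ are
available in time $Q_\alpha(|S|,|T|)$, for $\alpha=1,2$. Then w.h.p.\ we can find
a shortest $st$-path in time
$\tO(Q_1(n/h,n/h)+Q_2(n,n/h)+n\,Q_1(1,1))$.
\end{theorem}

The deterministic results for unweighted undirected graphs
\cite[Theorems 1.3 and 1.4]{AB24} have a separate proof based on emulators. We do
not reprove them.

\paragraph{Origin of the Techniques}
Counting walks modulo a random prime is due to King and Sagert \cite{KS02}, and
buffering rank-one updates to Demetrescu and Italiano \cite{DI05}. Sankowski
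\cite{San05} maintained distances through a truncated polynomial inverse and its
block on a random hitting set \cite{UY91}. Van den Brand and Nanongkai
\cite{BN19} saved time by reading only a few coefficients of each polynomial.
Karczmarz, Mukherjee and Sankowski \cite{KMS22} extracted paths by one pass over
an ordered vertex list, as does \cite{AB24}, and they used uniqueness of the
answers to handle adaptivity. The step that we have not found in earlier work is
Lemma~\ref{lem:search}.

\subsection{Organization}
Section~\ref{sec:outline} explains the idea, and Section~\ref{sec:exact} proves
Theorem~\ref{thm:exact}. Section~\ref{sec:ext} proves Theorems~\ref{thm:apx}
and~\ref{thm:blackbox}.

\subsection{Preliminaries}

The adversary issues $\operatorname{poly}(n)$ operations and sees all answers,
but not our random bits. W.h.p.\ means with probability $1-n^{-c}$ for any desired
constant $c$. We store the weights $\len(u,v)$ in a table, with $\infty$ for
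non-edges. The $L$-bounded distance $\dist^L(u,v)$ is $\dist(u,v)$ if this is at
most $L$, and $\infty$ otherwise.

\paragraph{Algebra.}
We write $[X^j]f$ for the coefficient of $X^j$ in $f$, which is $0$ for $j<0$,
and we set $X^\infty=0$. Ring operations and inversion of units in
$\F_p[X]/(X^{L+1})$ take $\tO(L)$ time when $p$ has $O(\log n)$ bits \cite{CK91}.
The exponent of multiplying an $n^i\times n^j$ by an $n^j\times n^k$ matrix is
$\omega(i,j,k)$. It is symmetric, monotone, convex and homogeneous, and as usual
it absorbs $n^{o(1)}$ factors. Numerical exponents use only the following bounds
\cite{GU18}, where $\omega=\omega(1,1,1)$.
\[
\begin{array}{c|cccccc}
k&0.45&0.5&0.5286&0.65&0.7&1\\\hline
\omega(1,1,k)\le&2.0249&2.0442&2.0571&2.1231&2.1544&2.373
\end{array}
\]

\paragraph{Hitting sets.}
Let $R$ consist of $\Theta((n/h)\log n)$ independent uniform samples from $V$. We
call its elements \emph{hubs}.

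\begin{fact}[\cite{UY91}]\label{fact:hit}
For a fixed graph, w.h.p.\ every pair $u,v$ at finite distance has a shortest
path that the hubs cut into segments of at most $h$ edges.
\end{fact}
\begin{proof}
Fix one shortest path per pair. These paths contain at most $n^3$ runs of $h$
consecutive vertices, and $c(n/h)\ln n$ samples miss a given run with probability
at most $n^{-c}$.
\end{proof}

\section{Technical Outline}\label{sec:outline}

Consider an unweighted graph. Sankowski's method gives the distances from $s$ to
all hubs in subquadratic time. Every other distance is then
\[
\dist(s,v)=\min_{r\in R\cup\{s\}}\ \dist(s,r)+\dist^h(r,v).
\]
Each $\dist^h(r,v)$ is encoded by a polynomial of degree $h$. There are about
$n^2/h$ pairs $(r,v)$, so just reading these polynomials takes quadratic time.
This is the obstacle identified in both \cite{AB24} and \cite{BK23}.

We ask instead whether the minimum is at most a given number $k$. This depends on
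one coefficient per hub. The coefficients count walks, so it is enough to test
whether their \emph{sum} is zero. The data structure stores the polynomials as an
explicit matrix plus a low-rank correction. In the explicit matrix, the sum costs
one lookup per hub. In the correction, the sum over the hubs does not depend on
$v$, and prefix and suffix sums provide it for every $k$. Binary search on $k$ now
finds $\dist(s,v)$.

\section{Path Reporting with Small Integer Weights}\label{sec:exact}

Throughout this section, $G$ has positive integer weights,
$1\le L\le\operatorname{poly}(n)$ is a length bound, and $b=\lceil n^\mu\rceil$.

\subsection{Counting Short Walks}\label{sec:count}

The material in this subsection is standard \cite{KS02,DI05,San05}. Give every
vertex a loop of weight $1$, let $A_{uv}=X^{\len(u,v)}$, and define
\[
Z=(I-A)^{-1}=I+A+\dots+A^L \pmod{X^{L+1}}.
\]
For $j\le L$, the integer $[X^j]Z_{uv}$ counts the $uv$-walks of length exactly
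$j$. It is at most $n^{L+1}$, and because of the loops
\begin{equation}\label{eq:count}
[X^j]Z_{uv}>0\iff\dist(u,v)\le j .
\end{equation}

We compute modulo one uniformly random prime $p\in[n^c,2n^c]$, for a large
constant $c$. Our algorithms use $Z$ only to \emph{test} whether a sum of at most
$n$ such counts is zero. A positive sum has $O(L\log n)$ prime factors, so a test
chosen independently of $p$ errs with probability $\tO(L/n^c)$. We treat all
tests as correct until Section~\ref{sec:final}.

\begin{lemma}\label{lem:lazy}
Let $Y$ be an $n\times n$ matrix over a commutative ring that undergoes updates
$Y\gets Y+fg^\top$. For any $m\ge1$, we can store a matrix $N$ and vectors
$x_v,y_v$ of dimension $2m$ such that $Y_{uv}=N_{uv}+x_u^\top y_v$ for all $u,v$.
The worst-case cost of an update is $O(1/m)$ times that of an
$n\times m\times n$ matrix product.
\end{lemma}
\begin{proof}
Group the updates into batches of $m$. Each update of the current or previous
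batch occupies one coordinate, with $f_v$ in $x_v$ and $g_v$ in $y_v$. While the
current batch arrives, compute in a second array the sum of $N$ and the previous
batch. This is one $n\times m\times n$ product, which we spread evenly over the
$m$ updates. When the batch ends, swap the arrays and clear the coordinates of
the previous batch.
\end{proof}

\begin{lemma}\label{lem:walks}
After $\tO(Ln^\omega)$ preprocessing, we can maintain $Z$ in the form
\begin{equation}\label{eq:lazy}
Z_{uv}=N_{uv}+x_u^\top y_v,\qquad x_u,y_v\in\big(\F_p[X]/(X^{L+1})\big)^{2b},
\end{equation}
in $\tO(L(n^{1+\mu}+n^{\omega(1,1,\mu)-\mu}))$ worst-case time per edge update.
Each update adds an explicitly computed rank-one matrix to $Z$. An entry of $Z$
can be read in $\tO(bL)$ time.
\end{lemma}
\begin{proof}
Initially compute $N=Z=\prod_{2^i\le L}(I+A^{2^i})$. Reading an entry from
\eqref{eq:lazy} takes $O(b)$ ring operations. An update of the edge $(u,v)$ adds
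to $A_{uv}$ a polynomial $\gamma$ without constant term. So $1-\gamma Z_{vu}$ is
a unit, and the Sherman--Morrison formula gives
\[
Z\gets Z+\frac{\gamma}{1-\gamma Z_{vu}}\,(Ze_u)(e_v^\top Z).
\]
Read this column and row in $\tO(nbL)$ time and apply Lemma~\ref{lem:lazy} with
$m=b$.
\end{proof}

\subsection{From the Hubs to All Vertices}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:search}
Given \eqref{eq:lazy}, a nonempty set $S\subseteq V$ and integers $D(r)$ for
$r\in S$, we can compute
\[
\ell(v)=\min_{r\in S}\ D(r)+\dist^L(r,v)\qquad\text{for all }v\in V
\]
in total time $\tO(n|S|+nbL)$.
\end{lemma}
\begin{proof}
For an integer $k$, let $k_r=\min\{L,\,k-D(r)\}$ and
\[
F(k,v)=\sum_{r\in S}[X^{k_r}]Z_{rv}.
\]
By \eqref{eq:count}, $F(k,v)>0$ if and only if $\ell(v)\le k$. A finite $\ell(v)$
is one of the at most $n(L+1)$ numbers $D(r)+j$ with $r\in S$ and $0\le j\le L$.
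Sort these once. For each $v$, binary search among them determines $\ell(v)$, or
that it is infinite, with $O(\log n)$ evaluations of $F$. It remains to evaluate
$F$ in $\tO(|S|+bL)$ time.

Since $[X^{k_r}]f=[X^L](X^{L-k_r}f)$, substituting \eqref{eq:lazy} gives, modulo
$p$,
\[
F(k,v)=\sum_{r\in S}[X^{k_r}]N_{rv}+[X^L]\big(z_k^\top y_v\big),
\qquad z_k=\sum_{r\in S}X^{\max\{0,\,D(r)+L-k\}}\,x_r .
\]
The first term takes $|S|$ lookups, and the second takes $O(bL)$ operations once
$z_k$ is known. To obtain $z_k$, order $S=\{r_1,\dots,r_q\}$ so that the values
$D_i=D(r_i)$ are nondecreasing, and precompute
\[
\pre_j=\sum_{i<j}x_{r_i},\qquad \suf_j=\sum_{i\ge j}X^{D_i-D_j}x_{r_i}
\qquad(1\le j\le q).
\]
This takes $O(qbL)$ time in total, because $\pre_{j+1}=\pre_j+x_{r_j}$ and
$\suf_j=x_{r_j}+X^{D_{j+1}-D_j}\suf_{j+1}$. Given $k\le D_q+L$, let $j$ be the
first index with $D_j+L\ge k$. Then
\[
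z_k=\pre_j+X^{D_j+L-k}\,\suf_j ,
\]
which takes $O(bL)$ operations.
\end{proof}

\subsection{From Distances to a Path}

Call labels $\ell\colon V\to[0,\infty]$ \emph{traceable to $s$} if $\ell(s)=0$
and every $v\ne s$ with a finite label has a vertex $u$ with
\begin{equation}\label{eq:trace}
\ell(u)+\len(u,v)\le\ell(v).
\end{equation}
For example, the distances from $s$ are traceable to $s$.

\begin{lemma}[{cf.\ \cite{KMS22,AB24}}]\label{lem:scan}
Given labels traceable to $s$ and a vertex $t$ with $\ell(t)<\infty$, we can find
an $st$-path of length at most $\ell(t)$ deterministically in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
List the vertices by decreasing label, breaking ties by index. Set $v=t$ and pass
through the list once. Whenever the scanned vertex $u$ satisfies
\eqref{eq:trace}, prepend $(u,v)$ to the path and set $v=u$. When a vertex becomes
$v$, every $u$ satisfying \eqref{eq:trace} has a smaller label and so is still
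ahead in the list. Hence the pass can only end with $v=s$. Summing
\eqref{eq:trace} along the path bounds its length.
\end{proof}

\subsection{Final Complexities}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Assume $W\le n$, since otherwise Dijkstra's algorithm meets the bounds. Let
$h=\lceil n^a\rceil$ and $L=Wh$. Draw $p$ and $R$ once. Maintain $Z$ by
Lemma~\ref{lem:walks}. Also store its $R\times R$ block explicitly, applying each
rank-one update to it directly. A query $(s,t)$ has three steps.
\begin{enumerate}[nosep]
\item Read row $s$ of $Z$. By \eqref{eq:count}, this row and the block give
$\dist^L(r,r')$ for $r\in R\cup\{s\}$ and $r'\in R$. Run Dijkstra's algorithm from
$s$ with these values as edge lengths, and call the resulting distances $D(r)$.
\item Apply Lemma~\ref{lem:search} to $S=\{r\in R\cup\{s\}:D(r)<\infty\}$.
\item Return the labels $\ell$ and, if $\ell(t)<\infty$, the path from
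Lemma~\ref{lem:scan}.
\end{enumerate}

\paragraph{Correctness.}
Suppose that the tests are correct and the conclusion of Fact~\ref{fact:hit}
holds. Each finite $D(r)$ or $\ell(v)$ is the length of a walk from $s$, so it is
at least the true distance. Conversely, some shortest $sv$-path is cut by hubs
into segments of length at most $Wh=L$. Step 1 accounts for all segments but the
last, and Step 2 for the last. Hence $\ell(v)=\dist(s,v)$ for all $v$, and Step 3
returns a shortest path.

\paragraph{Adaptivity.}
Consider an ideal data structure that returns the true distances and the path
that Lemma~\ref{lem:scan} builds from them. Fix the adversary's coins and let it
interact with the ideal structure. This defines a sequence of operations that
does not depend on $R$ or $p$. By a union bound, w.h.p.\ the conclusion of
Fact~\ref{fact:hit} holds for every graph in this sequence. Given $R$, the tests
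that our algorithm would make on this sequence with integer arithmetic do not
depend on $p$, so w.h.p.\ all of them are correct modulo $p$. In this event,
induction over the operations shows that our algorithm gives the ideal answers
and the adversary issues this very sequence.

\paragraph{Complexity.}
Updating or reading the block takes $\tO(|R|^2L)=\tO(Wn^{2-a})$ time. Reading row
$s$ and applying Lemma~\ref{lem:search} take
$\tO(n|R|+nbL)=\tO(n^{2-a}+Wn^{1+a+\mu})$ time. Lemma~\ref{lem:walks} contributes
the remaining terms. For $a=0.253$ and $\mu=0.494$, the preprocessing exponent is
at most $2.626$, the query exponent is $1.747$, and the update exponent is at most
$2.0442-0.494+0.253<1.804$. For $a=0.2357$ and $\mu=0.5286$, the update and query
exponents are both below $1.765$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Real Weights}

We round weights as in \cite{Zwi02} and buffer a single coefficient of $Z$ as in
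\cite{BN19}. The rounding error depends on the hubs, so here we redraw them after
each update, as in \cite{AB24}. The undirected case is a shortened form of the
no-shortcut argument of \cite{AB24}.

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Assume $1/n\le\epsilon\le1$ and $\log W\le n$, since otherwise Dijkstra's
algorithm suffices. We achieve the factor $1+5\epsilon$, and rescaling $\epsilon$
gives the claim. Let $h=\lceil n^a\rceil$, $K=\lceil h/\epsilon\rceil$ and
$L=K+h$. A \emph{scale} is a number $\delta=(1+\epsilon)^i/K$ with integer
$0\le i\le\lceil\log_{1+\epsilon}(hW)\rceil$. There are
$\tO(\epsilon^{-1}\log W)$ scales. Let $G_\delta$ have the weights
$\len_\delta=\lceil\len/\delta\rceil$ and the distances $\dist_\delta$, and define
\[
\lambda(u,v)=\min\{\delta(L+1):\dist_\delta(u,v)\le L\}\ \ge\ \dist(u,v).
\]
Consider a $uv$-path of length $d\ge1$ with at most $h$ edges, and the least scale
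with $\delta K\ge d$. Then $\dist_\delta(u,v)\le d/\delta+h\le L$, so
$\lambda(u,v)\le\delta(L+1)\le(1+\epsilon)(1+2\epsilon)d\le(1+5\epsilon)d$.
Let $H$ be the complete graph on $R\cup\{s,t\}$ with edge lengths $\lambda$. By
Fact~\ref{fact:hit}, for all pairs of its vertices,
\begin{equation}\label{eq:H}
\dist\le\dist_H\le(1+5\epsilon)\dist .
\end{equation}

\paragraph{Updates.}
For every scale, maintain the matrix $Z$ of $G_\delta$ by Lemma~\ref{lem:walks}.
A rank-one update $fg^\top$ of $Z$ changes $B=[X^L]Z$ by the $L+1$ rank-one
matrices $([X^j]f)([X^{L-j}]g)^\top$. Maintain $B$ over $\F_p$ by
Lemma~\ref{lem:lazy} with $m=\lceil n^\nu\rceil(L+1)$, for a parameter $\nu$.
After preprocessing and after each update, draw a new $R$. Compute the $R\times R$
block of each $B$ by one $|R|\times2m\times|R|$ product. By \eqref{eq:count}, this
gives $\lambda$ on $R\times R$. Up to the factor $\tO(\epsilon^{-2}\log W)$, which
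we omit from all totals, preprocessing costs $n^{\omega+a}$ and an update costs
\[
n^{1+a+\mu}+n^{\omega(1,1,\mu)-\mu+a}+n^{\omega(1,1,\nu+a)-\nu}
+n^{\omega(1-a,1-a,\nu+a)}.
\]

\paragraph{Directed queries.}
Let $s\ne t$. Read the rows and columns of $s$ and $t$ in every $Z$ to complete
$H$, and compute $D=\dist_H(s,\cdot)$. If $D(t)=\infty$, there is no path.
Otherwise, use Lemma~\ref{lem:search} once per scale to compute
\[
\ell(v)=\min_{\delta}\ \min_{r:\,D(r)<\infty}\
\delta\big(\lceil D(r)/\delta\rceil+\dist^L_\delta(r,v)\big).
\]
Clearly $\ell(s)=0$. Let $v\ne s$ be a vertex of $H$ with $D(v)<\infty$. Taking its
predecessor $r$ on a shortest path in $H$ and the scale attaining $\lambda(r,v)$
shows $\ell(v)<D(r)+\delta+\delta L=D(v)$. So for every $v\ne s$ with a finite
label, the minimum is attained by some $(\delta,r)$ with $r\ne v$. The vertex $u$
before $v$ on a shortest $rv$-path in $G_\delta$ then satisfies
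$\ell(u)\le\ell(v)-\delta\len_\delta(u,v)\le\ell(v)-\len(u,v)$. Thus $\ell$ is
traceable to $s$. Lemma~\ref{lem:scan} returns a path of length at most
$\ell(t)<D(t)$, which suffices by \eqref{eq:H}. The query costs
$n^{2-a}+n^{1+a+\mu}$.

\paragraph{Undirected queries.}
Here we avoid the term $n^{2-a}$, using adjacency lists kept sorted by weight.
Find a shortest path $s=r_0,\dots,r_k=t$ in $H$. For each $i$, let
$\delta=\delta_i$ be the scale attaining $\lambda(r_i,r_{i+1})$, and walk from
$r_i$ to $r_{i+1}$ as follows. At a vertex $u$, inspect the edges by increasing
weight and follow the first $uv$ with
$\len_\delta(u,v)+\dist^L_\delta(v,r_{i+1})=\dist^L_\delta(u,r_{i+1})$. Each
distance needed is read from $Z$ once and cached. Concatenating the walks and
removing cycles gives an $st$-path of length at most $D(t)$.

An inspected edge is no heavier than the edge followed, so it ends in
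$P_i=\{v:\dist_\delta(r_i,v)\le L\}$. The walk has at most $L$ steps, so it costs
$\tO(|P_i|L+|P_i|bL)$. Suppose that a vertex lies in $q$ sets $P_i$ of the same
scale $\delta$, and let $i$ and $j$ be the first and last of their indices. By
\eqref{eq:H} and symmetry,
\[
(q-1)\,\delta(L+1)\le\dist_H(r_i,r_j)\le6\dist(r_i,r_j)\le12\,\delta L .
\]
So $q\le12$, each scale costs $\tO(nbL)$, and the query costs
$n^{2-2a}+n^{1+a+\mu}$.

\paragraph{Adaptivity.}
Take as the ideal data structure the same algorithm with integer arithmetic. Its
interaction with the adversary does not depend on $p$, so w.h.p.\ the real
algorithm agrees with it, as in Section~\ref{sec:final}. Each $R$ is drawn after
the graph on which it is used has been chosen. Fact~\ref{fact:hit} holds for all
pairs at once, so it covers every query until the next update.

\paragraph{Parameters.}
Take $(a,\mu,\nu)=(0.259,0.482,0.241)$ for directed graphs. The four update
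exponents are then at most $1.741$, $1.815$, $1.804$ and $1.759$. Take
$(0.191,0.5286,0.3376)$ for undirected graphs, where all four are below $1.72$.
Here convexity gives $\omega(1,1,0.482)\le2.0373$ and
$\omega(0.809,0.809,0.5286)\le0.809\cdot2.1253$. The preprocessing and query
exponents follow by substitution.
\end{proof}

\subsection{Blackbox Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Let $L=Wh$. We use approximate distances from the hubs to $V$. Running the same
procedure on the reverse graph gives the order of arguments in the statement.

Query the exact bounded distances on $R\cup\{s,t\}$ and run Dijkstra's algorithm.
If $t$ is reachable, Fact~\ref{fact:hit} yields vertices $s=r_0,\dots,r_k=t$ in
this order on a shortest path, whose distances $D_i=\dist(s,r_i)$ satisfy
$D_{i+1}-D_i\le L$. Delete any $r_i$ with $D_{i+1}-D_{i-1}\le L$, one at a time,
until $D_{i+2}-D_i>L$ for all $i$.

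For each vertex $v$, let $f(v)$ be the first $i$ for which the $2$-approximate
distance from $r_i$ to $v$ is at most $2L$, or $\infty$ if there is none. If $v$
lies on a shortest $r_jr_{j+1}$-path, then $f(v)\le j$ and
\[
D_j\le\dist(s,v)\le D_{f(v)}+2L ,
\]
so $j\le f(v)+3$. Each $v$ is therefore a candidate for at most four indices $j$.
For each of them, two exact queries decide whether
$\dist^L(r_j,v)+\dist^L(v,r_{j+1})=D_{j+1}-D_j$. With at most $8n$ queries we have
found, for every $j$, all vertices on shortest $r_jr_{j+1}$-paths. In the subgraph
they induce, the labels $\dist(r_j,\cdot)$ are traceable to $r_j$. Apply
Lemma~\ref{lem:scan} to each subgraph and concatenate the paths. The work outside
the oracle is near-linear in the size of the oracle's output.
\end{proof}

\begin{thebibliography}{BHG+21}\small
\bibitem[AB24]{AB24} A.~Alokhina and J.~van den Brand. Fully dynamic shortest path
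reporting against an adaptive adversary. SODA 2024. Statement numbers refer to
arXiv:2304.07403.
\bibitem[BHG+21]{BHG21} T.~Bergamaschi, M.~Henzinger, M.~Probst Gutenberg,
V.~Vassilevska Williams and N.~Wein. New techniques and fine-grained hardness for
dynamic near-additive spanners. SODA 2021.
\bibitem[BK23]{BK23} J.~van den Brand and A.~Karczmarz. Deterministic fully
dynamic SSSP and more. FOCS 2023. arXiv:2309.16594.
\bibitem[BKP26]{BKP26} J.~van den Brand, A.~Karczmarz and A.~Patel. Dynamic
distances without matrix inverse. arXiv:2610.28573, 2026.
\bibitem[BN19]{BN19} J.~van den Brand and D.~Nanongkai. Dynamic approximate
shortest paths and beyond: Subquadratic and worst-case update time. FOCS 2019.
\bibitem[CK91]{CK91} D.~G.~Cantor and E.~Kaltofen. On fast multiplication of
polynomials over arbitrary algebras. \emph{Acta Informatica} 28, 1991.
\bibitem[DI05]{DI05} C.~Demetrescu and G.~F.~Italiano. Trade-offs for fully
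dynamic transitive closure on DAGs: Breaking through the $O(n^2)$ barrier.
\emph{J.~ACM} 52, 2005.
\bibitem[GU18]{GU18} F.~Le Gall and F.~Urrutia. Improved rectangular matrix
multiplication using powers of the Coppersmith--Winograd tensor. SODA 2018.
\bibitem[KMS22]{KMS22} A.~Karczmarz, A.~Mukherjee and P.~Sankowski. Subquadratic
dynamic path reporting in directed graphs against an adaptive adversary. STOC
2022.
\bibitem[KS02]{KS02} V.~King and G.~Sagert. A fully dynamic algorithm for
maintaining the transitive closure. \emph{J.~Comput.\ Syst.\ Sci.} 65, 2002.
\bibitem[KS23]{KS23} A.~Karczmarz and P.~Sankowski. Sensitivity and dynamic
distance oracles via generic matrices and Frobenius form. FOCS 2023.
\bibitem[San05]{San05} P.~Sankowski. Subquadratic algorithm for dynamic shortest
distances. COCOON 2005.
\bibitem[UY91]{UY91} J.~D.~Ullman and M.~Yannakakis. High-probability parallel
transitive-closure algorithms. \emph{SIAM J.~Comput.} 20, 1991.
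\bibitem[Zwi02]{Zwi02} U.~Zwick. All pairs shortest paths using bridging sets and
rectangular matrix multiplication. \emph{J.~ACM} 49, 2002.
\end{thebibliography}

\end{document}
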